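\documentclass[final]{siamart171218}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The limits of least squares projection in linear inverse problems and statistical inverse learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularization by projection solves an ill-posed equation by plain least squares on a finite-dimensional space. Its convergence theory, including the minimax theory in statistical inverse learning, assumes that the spaces are compatible with the operator. We determine when pixel, finite element and spline spaces on a cube are compatible. For every injective operator without a H\"older stability estimate, and hence for every severely ill-posed problem, least squares diverges on some nested, asymptotically uniform meshes. The maximum likelihood estimator is then inconsistent under every parameter choice. For Laplace inversion and Gaussian deblurring the divergence is exponential, occurs on all quasi-uniform meshes, and affects polynomial solutions. We also prove that the method converges on all quasi-uniform meshes, for all equivalent data norms, if and only if the operator is elliptic in a sense that involves no mesh. In that case the truncated maximum likelihood estimator is minimax optimal.
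\end{abstract}

\begin{keywords}
Inverse problems, statistical learning, regularization by projection, splines, severe ill-posedness, Runge phenomenon.
\end{keywords}

\begin{AMS}
65J20, 65R30, 62G08, 62G20, 41A15.
\end{AMS}

\section{Introduction}

An ill-posed equation $Af=y$ becomes stable once the unknown is confined to a finite-dimensional space, and the simplest way to solve it there is least squares. This is regularization by projection. It needs no penalty, and the mesh size is its only parameter. Seidman \cite{seidman} showed that the approximations may diverge even for exact data, so the theory rests on conditions that tie the spaces to the operator. Helin \cite{helin} brought the method into statistical inverse learning and proved minimax optimal rates under two such conditions. One is a polynomial lower bound for the discretized normal operator, and the other bounds a cross term.

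This leaves open the question that a user of the method faces: \emph{for which operators does it work on the standard spaces?} Natterer \cite{natterer} showed that it works when $A$ smooths by exactly a finite number of derivatives. Seidman's counterexample, on the other hand, is an operator on $\ell^2$ built for the purpose. One could hope that such examples are pathological and that finite elements regularize most problems. We show that they do not. Convergence on quasi-uniform meshes forces the problem to be mildly ill-posed, whatever the operator, and random sampling does not change this. We then identify the operators for which convergence holds regardless of how the data are weighted.

We now fix the setting. Let $\Omega=(0,1)^d$ and $\cH=L^2(\Omega)$, and write $\norm{\cdot}_s$ for the norm of $H^s(\Omega)$. Throughout, $A$ is a bounded injective linear operator from $\cH$ to a real Hilbert space $Y$. For a finite-dimensional space $V\subset\cH$ put
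\[
Q_Vf=\argmin_{v\in V}\norm{Av-Af},\qquad \mu(V)=\min_{v\in V,\ \norm v=1}\norm{Av}.
\]
Thus $Q_Vf$ is the least squares solution for exact data, and $1/\mu(V)$ is the factor by which noise is amplified.

In the \emph{learning model} we have $Y=L^2(\dom,\nu)$ for a probability measure $\nu$, the design measure, and $Af(z)=\ip f{a_z}$ with a measurable map $z\mapsto a_z\in\cH$ such that $\norm{a_z}\le1$. We observe
\[
y_i=Af(z_i)+\delta\epsilon_i,\qquad i=1,\dots,N,
\]
where $\delta>0$ and all $z_i\sim\nu$, $\epsilon_i\sim\mathcal N(0,1)$ are independent. The maximum likelihood (ML) estimator $\hat f$ on $V$ minimizes $\sum_i(Av(z_i)-y_i)^2$ over $v\in V$. We write $\err_N(V)=\norm{\hat f-f}$, and set $\err_N(V)=\infty$ if the minimizer is not unique. This convention is immaterial when nonzero functions in $\Ran A$ vanish only on $\nu$-null sets. In that case the minimizer is almost surely unique for $\dim V\le N$, and for $\dim V>N$ every minimizer interpolates the data and has error at least $\delta\max_i|\epsilon_i|$.

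A \emph{mesh} is a set $\cT=\{0=t_0<\dots<t_n=1\}$. It has $n$ cells, and its \emph{ratio} is the length of the longest cell divided by that of the shortest. Fix integers $p\ge0$ and $-1\le r\le p-1$. Let $V(\cT)$ be the $d$-fold tensor product of the space of $C^r$ splines of degree $p$ on $\cT$. This covers pixels ($p=0$), continuous and discontinuous finite elements, and smooth splines. We abbreviate $Q_\cT=Q_{V(\cT)}$. The uniform mesh with $n$ cells is $\cU_n$, and $U_n=V(\cU_n)$.

\begin{definition}\label{def:holder}
The operator $A$ is \emph{H\"older stable} if there are $C>0$ and $\theta\in(0,1]$ such that
\[
\norm f\le C\norm{Af}^\theta\norm f_1^{1-\theta}\qquad\text{for all }f\in H^1(\Omega).
\]
It is \emph{exponentially ill-posed} if there are $C,\beta>0$ and unit vectors $f_k\in\cH$, $k\in\N$, with $\norm{f_k}_1\le Ck$ and $\norm{Af_k}\le C\exp(-k^\beta)$.
\end{definition}

If $A$ is compact with singular values $\sigma_m$, we can test with a trigonometric polynomial of degree $k$ that is orthogonal to the first $k^d$ singular functions. This shows that H\"older stability requires $\sigma_m\ge cm^{-a}$ for some $a$, and that $\sigma_m=O(\exp(-m^\beta))$ implies exponential ill-posedness. So no operator with a $C^\infty$ kernel on a compact set is H\"older stable. Limited-angle tomography is exponentially ill-posed, as one sees from the Fourier slice theorem and wave packets in an unmeasured direction.

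Our first result makes no structural assumption on $A$.

\begin{theorem}\label{thm:main}
Suppose that $A$ is not H\"older stable. Then there are meshes $\cT_1\subset\cT_2\subset\cdots$, whose numbers of cells tend to infinity and whose ratios tend to one, and a function $f\in\cH$ such that
\[
\norm{Q_{\cT_k}f}\to\infty .
\]
If $A$ is exponentially ill-posed, one can take $f\in H^s(\Omega)$ for some $s=s(\beta)>0$. In the learning model the meshes can be chosen so that, in addition,
\[
\Prob\Big(\inf_k\err_{N_j}(V(\cT_k))\ge c\Big)\to1
\]
for some $c>0$ and some sample sizes $N_j\to\infty$.
\end{theorem}

In particular, no rule for choosing $k$ is consistent, not even one that knows $f$. The obstruction is not special to least squares. Corollary \ref{cor:any} shows that, without H\"older stability, no method at all satisfies the standard error estimate of projection methods on quasi-uniform meshes.

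In theorem \ref{thm:main} the meshes and the solution depend on $A$. For classical severely ill-posed problems this dependence can be removed. We call $A$ \emph{analytic} if there are $\gamma\in[0,1]$, $\theta\in(0,1]$ and $C_0\ge1$ such that $\Ran A^*\subset C^\infty(\overline\Omega)$ and, for all $k\ge0$, $i\le d$, $y\in Y$ and $g\in\cH$,
\begin{align}
\norm{\partial_i^kA^*y}_\infty&\le C_0^{k+1}(k!)^\gamma\norm y,\label{eq:A1}\\
\Big|\int_\Omega x_1^kg(x)\,dx\Big|&\le C_0^{k+1}(k!)^{C_0(1-\gamma)}\norm{Ag}^\theta\norm g^{1-\theta}.\label{eq:A2}
\end{align}
The Laplace transform, Gaussian blur and the Stieltjes transform are analytic (lemma \ref{lem:examples}).

\begin{theorem}\label{thm:runge}
Let $A$ be analytic and $\rho\ge1$. Let $f\in C^{p+1}(\overline\Omega)$ satisfy $\int\partial_1^{p+1}f(0,x')\,dx'\ne0$, for example $f(x)=x_1^{p+1}$. Then there are $c,n_0>0$ such that
\[
\norm{Q_\cT f-f}\ge e^{cn}
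\]
for every mesh $\cT$ with $n\ge n_0$ cells and ratio at most $\rho$. In the learning model, if $\cT_n$ has $n$ cells and ratio at most $\rho$ for each $n\in\N$, then there is $c'>0$ with
\[
\lim_{N\to\infty}\Prob\Big(\inf_n\err_N(V(\cT_n))\ge c'\Big)=1.
\]
\end{theorem}

For instance, least squares on uniform pixels diverges exponentially when it is asked to recover $f(x)=x$ from its exact Laplace transform on an interval.

We turn to the operators for which the method does work. We say that least squares \emph{converges on $\rho$-uniform meshes} if $Q_{\cT_k}f\to f$ for every $f\in\cH$ and every sequence of meshes of ratio at most $\rho$ whose numbers of cells tend to infinity. Let $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $|\xi|=\max_j|\xi_j|$ for $\xi\in\mathbb Z^d$, and let $\Pi_k$ be the orthogonal projection onto the frequencies $|\xi|\le k$. A positive sequence $(\omega_k)_{k\ge1}$ is \emph{doubling} if it is non-increasing and $\omega_k\le C\omega_{2k}$.

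\begin{definition}\label{def:elliptic}
The operator $A$ is \emph{elliptic} if there are a doubling sequence $(\omega_k)$ and a constant $C_1$ such that, for all $k\in\N$, $g\in\cH$ and $y\in Y$,
\begin{align}
\norm g&\le C_1\big(\omega_k^{-1}\norm{Ag}+\norm{(I-\Pi_k)g}\big),\label{eq:E1}\\
\norm{A^*y}&\le C_1\big(\omega_k\norm y+\norm{\Pi_kA^*y}\big).\label{eq:E2}
\end{align}
\end{definition}

Roughly speaking, $A$ damps frequencies below $k$ by no more than the factor $\omega_k$, and frequencies above $k$ by at least this factor. For compact $A$ the min-max principle gives $\omega_k\asymp\sigma_{k^d}$.

\begin{theorem}\label{thm:char}
Fix $\rho>1$. Least squares converges on $\rho$-uniform meshes for every equivalent Hilbert norm on $Y$ if and only if $A$ is elliptic.
\end{theorem}

The criterion does not involve $\rho$, $p$ or $r$. In fact, convergence for all data norms on nearly uniform pixels implies convergence for finite elements of any fixed degree on all shape-regular quasi-uniform triangulations (proposition \ref{prop:suff}). It is natural to vary the data norm in the learning model, where that norm depends on an unknown design. For convolutions it is enough to vary the design.

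\begin{theorem}\label{thm:conv}
Let $Af=\kappa*f$ be a periodic convolution, where $\kappa\in L^2(\Omega)$ is real and has no vanishing Fourier coefficient. Fix $\rho>1$. Least squares converges on $\rho$-uniform meshes for every design measure with a positive continuous periodic density if and only if
\[
|\hat\kappa(\xi)|\asymp\omega_{|\xi|}\qquad(\xi\ne0)
\]
for some doubling sequence $(\omega_k)$.
\end{theorem}

H\"older stability is therefore not sufficient. Convolution with the indicator of $[0,\alpha]$ is H\"older stable if $\alpha$ is badly approximable, but it violates this criterion.

Whenever the criterion of theorem \ref{thm:char} holds, the method is also optimal.

\begin{corollary}\label{cor:minimax}
In the learning model let $A$ be elliptic, $0<s\le p+1$, $R>0$ and $\rho\ge1$. Let $n_N$ be the largest integer $n$ with $n^{2s+d}\le N\omega_n^2$. On a mesh with $n_N$ cells and ratio at most $\rho$, let $\tilde f$ be the ML estimator if that is unique and has norm at most $2R$, and let $\tilde f=0$ otherwise. Then, as $N\to\infty$,
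\[
\sup_{\norm f_s\le R}\E\norm{\tilde f-f}^2\asymp\inf_{\check f}\sup_{\norm f_s\le R}\E\norm{\check f-f}^2\asymp n_N^{-2s},
\]
where the infimum is over all estimators.
\end{corollary}

\begin{remark}
Let $B=A^*A$ and let $P$ be the orthogonal projection onto $V$. Then $\mu(V)^2$ is the smallest eigenvalue of $PB|_V$, and
\[
\norm{Q_V}^2=1+\norm{(PBP)^+B(I-P)}^2 .
\]
The two conditions of \cite{helin}, denoted there by $\mathcal P^>$ and $\mathcal P^\times$, thus ask that $\mu(V)$ decay at most polynomially and that $\norm{Q_V}$ be bounded. By corollary \ref{cor:any}, the second condition, imposed on all nearly uniform meshes, implies the first. The restriction to mildly ill-posed problems, which is made in \cite{helin} for convenience, is therefore unavoidable on these spaces. For $\omega_k=k^{-a}$, corollary \ref{cor:minimax} gives the squared error $N^{-2s/(2s+2a+d)}$, in agreement with \cite{helin}.
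\end{remark}

\subsection{Literature overview}

For a given sequence of spaces, convergence for all $f$ is equivalent to boundedness of the projections $Q_V$. Sufficient or equivalent forms of this condition were given by Natterer \cite{natterer} and by Vainikko and H\"amarik \cite{vainikko}, and convergence for a single $f$ was studied by Groetsch and Neubauer \cite{groetsch}. Kindermann \cite{kindermann} surveys and unifies these results. See also \cite[Chapter 3]{ehn}, \cite{hkkr} for Banach spaces, and \cite{aspri,hanke} for spaces spanned by training data. These criteria concern the operator and the spaces jointly. We are not aware of an earlier result that derives a restriction on the operator from convergence on standard spaces. The sufficiency half of theorem \ref{thm:char} is a variant of Natterer's argument, and the new part is necessity. Projection methods do regularize severely ill-posed problems when the spaces are adapted to the operator, for instance when they are spanned by singular functions; see also \cite{bruckner}.

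In statistical inverse learning, minimax rates are known for spectral methods \cite{blanchard}, for projection \cite{helin} and for $\ell^1$ penalties \cite{rastogi}. In instrumental variable regression $1/\mu(V)$ is called the sieve measure of ill-posedness, and a related stability condition is commonly assumed \cite{bck}. Our proof of corollary \ref{cor:minimax} follows the standard analysis of truncated least squares \cite{cdl,helin}.

Theorem \ref{thm:runge} is a Runge phenomenon. Its proof uses polynomials that are bounded at the nodes and exponentially large between them. This idea comes from the work of Coppersmith and Rivlin \cite{cr} and from the impossibility theorem of Platte, Trefethen and Kuijlaars \cite{ptk}. Related instabilities of Gaussian kernel interpolation are studied in \cite{pd} and discussed in \cite{ehring}. Theorem \ref{thm:main} has a different mechanism, which does not use smoothness of the kernel. We connect $\cU_{2n}$ to $\cU_n$ by a \emph{bounded} number of nearly uniform meshes, each of which almost contains the least visible function on the previous one. If least squares is stable, $\mu$ grows by at most a factor two at each step, and so it cannot decay faster than a power of $n$.

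Section \ref{sec:prelim} collects standard facts. Theorem \ref{thm:main} is proved in section \ref{sec:main}, theorem \ref{thm:runge} in section \ref{sec:runge}, and theorems \ref{thm:char} and \ref{thm:conv} in section \ref{sec:char}. Section \ref{sec:minimax} treats minimax optimality, and section \ref{sec:concl} concludes.

\section{Mathematical preliminaries}\label{sec:prelim}

Constants $c,C>0$ may change from line to line. They never depend on $n$, $N$ or the particular mesh. We write $P_V$ for the orthogonal projection onto $V$. Since $Q_V$ is a projection onto $V$ and $AQ_V=P_{AV}A$, we have
\begin{equation}\label{eq:basic}
\norm{AQ_Vf}\le\norm{Af},\qquad \norm f\le\frac{\norm{Af}}{\mu(V)}+\norm{f-Q_Vf},
\end{equation}
and $\norm{f-Q_Vf}\le(1+\norm{Q_V})\dist(f,V)$. Moreover,
\begin{equation}\label{eq:dual}
\norm{A(I-Q_V)}=\sup\{\norm{A^*y}: \norm y=1,\ A^*y\perp V\}.
\end{equation}

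We use the following properties of $V=V(\cT)$, where $\cT$ has $n$ cells and ratio at most $\rho$; see \cite{schumaker,oswald}. The space has a basis of tensor product B-splines $\phi_\alpha$. A univariate B-spline takes values in $[0,1]$ and is supported on at most $p+1$ cells. Each cell carries $p+1$ of them, and any $p+1$ consecutive cells contain the support of one. Further,
\begin{gather}
\Big\|\sum_\alpha c_\alpha\phi_\alpha\Big\|^2\asymp n^{-d}\sum_\alpha c_\alpha^2,\label{eq:stable}\\
\dist(f,V)\le Cn^{-s}\norm f_s\qquad(0\le s\le p+1),\label{eq:jackson}\\
\norm v_s\le Cn^s\norm v\qquad(v\in V,\ 0\le s\le1/4).\label{eq:bernstein}
\end{gather}
Telescoping along the spaces $U_{2^jn}$ gives
\begin{equation}\label{eq:simult}
\norm{f-P_{U_n}f}_s\le Cn^{s-1}\norm f_1\qquad(0\le s\le 1/4).
\end{equation}
The space $H^{1/4}(\Omega)$ coincides with its periodic counterpart, so \eqref{eq:jackson} and \eqref{eq:bernstein} also give, for all $k\in\N$,
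\begin{equation}\label{eq:res}
\norm{(I-P_V)\Pi_k}\le D(k/n)^{1/4},\qquad \norm{(I-\Pi_k)P_V}\le D(n/k)^{1/4}.
\end{equation}
Any finite-dimensional space that satisfies \eqref{eq:res} with a fixed constant $D$ is said to have \emph{resolution $n$}. Finite elements of fixed degree on shape-regular quasi-uniform triangulations of width $1/n$ are another example.

By the uniform boundedness principle and \eqref{eq:jackson}, least squares converges on $\rho$-uniform meshes if and only if there is $M\in\N$ such that
\begin{equation}\label{eq:ub}
\norm{Q_\cT}\le M\quad\text{for all $\cT$ with at least $M$ cells and ratio at most $\rho$.}
\end{equation}

In the learning model, put $\norm h_N^2=N^{-1}\sum_ih(z_i)^2$ for functions $h$ on $\dom$, and let $B_N=N^{-1}\sum_ia_{z_i}\otimes a_{z_i}$.

\begin{lemma}\label{lem:learn}
Let $V$ have dimension $m$, and let $\hat f$ be an ML estimator on $V$.
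\begin{itemize}
\item[(a)] $\E\norm{B_N-B}\le N^{-1/2}$.
\item[(b)] $\E\norm{A(\hat f-f)}_N^2\le\norm{A(f-Q_Vf)}^2+\delta^2m/N$.
\item[(c)] $\err_N(V)\to\norm{Q_Vf-f}$ in probability as $N\to\infty$.
\item[(d)] $\Prob(\err_N(V)\le1)\le\sqrt N\mu(V)/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the variance bound in the Hilbert--Schmidt norm. For (b), the vector of fitted values is the orthogonal projection of the data onto a subspace of $\R^N$ of dimension at most $m$, and this subspace contains the values of $AQ_Vf$. Part (c) is the law of large numbers applied to the normal equations.

For (d), let $v\in V$ be a unit vector with $\norm{Av}=\mu(V)$, and condition on a design for which $\hat f$ is unique. Then $\hat f$ is Gaussian on $V$ with covariance $\delta^2N^{-1}(P_VB_N|_V)^{-1}$. In some direction its variance is at least $\delta^2/(N\norm{Av}_N^2)$. It therefore lies in a given unit ball with probability at most $\sqrt N\norm{Av}_N/\delta$. Finally, $\E\norm{Av}_N\le\mu(V)$.
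\end{proof}

\section{Necessity of mild ill-posedness}\label{sec:main}

We start with two ways of changing a mesh that have little effect on a given spline.

\begin{lemma}\label{lem:moves}
Let $\cT$ have $n$ cells and ratio at most $2$, and let $u\in V(\cT)$. The following hold with $C=C(p,d)$.
\begin{itemize}
\item[(a)] If $\cT'$ has $n$ cells, ratio at most $2$ and nodes with $|t_i-t_i'|\le\eta/n$, then $\dist(u,V(\cT'))\le C\sqrt\eta\,\norm u$.
\item[(b)] Let $O_1,\dots,O_b$ be pairwise disjoint sets, each a union of open intervals with endpoints in $\cT$. Let $\cT^i$ be a mesh with the same nodes as $\cT$ outside $O_i$. Then $\min_i\dist(u,V(\cT^i))\le Cb^{-1/2}\norm u$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=\sum c_\alpha\phi_\alpha$.

(a) We may assume $\eta\le1/8$. By the B-spline recursion, a univariate B-spline is given on the $i$th cell by a polynomial in the quotients $(x-t_j)/(t_k-t_j)$, where $j\ne k$ are within $p+2$ of $i$. The coefficients of this polynomial depend only on the indices. The quotients are bounded, and they change by $O(\eta)$ when $\cT$ is replaced by $\cT'$. Corresponding B-splines of the two meshes therefore differ by $O(\eta)$, except on the intervals between $t_i$ and $t_i'$. Hence $\norm{\phi_\alpha-\phi'_\alpha}^2\le C\eta n^{-d}$. These differences have supports of bounded overlap, so \eqref{eq:stable} gives $\norm{\sum c_\alpha(\phi_\alpha-\phi_\alpha')}^2\le C\eta\norm u^2$.

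(b) A univariate B-spline that vanishes on $O_i$ is also a spline on $\cT^i$. Each univariate B-spline vanishes on all but at most $p+1$ of the sets $O_i$. So each $\phi_\alpha$ belongs to all but at most $d(p+1)$ of the spaces $V(\cT^i)$. For each $i$, drop from $u$ the terms that do not belong to $V(\cT^i)$. By \eqref{eq:stable} this gives $\sum_i\dist(u,V(\cT^i))^2\le C\norm u^2$.
\end{proof}

Let $\fM(\rho,q,n)$ be the set of meshes that have rational nodes, contain $\cU_q$, have ratio at most $\rho$, and have between $n$ and $2n$ cells. The next lemma is the key step. Its point is that the length of the chain does not depend on $n$.

\begin{lemma}\label{lem:chain}
Let $1<\rho\le2$. There is $C=C(\rho,p,d)$ with the following property. Let $0<\varepsilon<1$, and let $n\ge Cq\varepsilon^{-2}$ be a multiple of $q$. Then there are meshes
\[
\cU_{2n}=\cT_0,\ \cT_1,\ \dots,\ \cT_J=\cU_n\quad\text{in }\fM(\rho,q,n),\qquad J\le C\varepsilon^{-4},
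\]
and unit vectors $u_j\in V(\cT_j)$, $0\le j<J$, such that
\[
\norm{Au_j}=\mu(V(\cT_j))\qquad\text{and}\qquad\dist(u_j,V(\cT_{j+1}))\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge1/(\rho-1)$. Choose an integer $b\asymp\varepsilon^{-2}$ so that the factor $Cb^{-1/2}$ in lemma \ref{lem:moves}(b) is at most $\varepsilon$, and put $L=b(\ell+1)$. Let $m$ and $k$ be multiples of $q$ with $1\le k\le m/L$. We first connect $\cU_m$ to $\cU_{m'}$, where $m'=m-k$.

\emph{Removing $k$ cells.} Put $a_j=\lfloor jm/k\rfloor$ for $0\le j\le k$, so that $a_{j+1}-a_j\ge L$. The sets
\[
O_i=\bigcup_{j=0}^{k-1}\Big(\frac{a_j+(i-1)(\ell+1)}m,\ \frac{a_j+i(\ell+1)}m\Big),\qquad i=1,\dots,b,
\]
are pairwise disjoint. Let $\cT^i$ be obtained from $\cU_m$ by replacing the $\ell+1$ cells in each of the $k$ intervals of $O_i$ by $\ell$ equal cells. This mesh has $m'$ cells, with lengths in
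\begin{equation}\label{eq:lengths}
[\,1/m,\ (1+1/\ell)/m\,].
\end{equation}
Take a unit vector $u\in U_m$ with $\norm{Au}=\mu(U_m)$. By lemma \ref{lem:moves}(b) there is an $i$ with $\dist(u,V(\cT^i))\le\varepsilon$. This $\cT^i$ is the next mesh of the chain.

\emph{Relaxing to the uniform mesh.} Let $t_\iota$, $0\le\iota\le m'$, be the nodes of $\cT^i$. The point $a_j/m$ is the node with index $a_j-j$. If $a_j/m\le t_\iota\le a_{j+1}/m$, then $mt_\iota-\iota\in[j,j+1]$ and $kt_\iota\in[j-1,j+1]$. Subtracting, we obtain
\[
|t_\iota-\iota/m'|\le2/m'.
\]
Move all nodes $t_\iota$ linearly to $\iota/m'$ in $\lceil C\varepsilon^{-2}\rceil$ equal steps. The length $1/m'$ lies in the interval \eqref{eq:lengths}, because $L\ge\ell+1$. So all intermediate meshes have cell lengths in that interval, and ratio at most $\rho$. By lemma \ref{lem:moves}(a), at each step every unit vector of the current space is within $\varepsilon$ of the next space.

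All nodes are rational. For $0\le l\le q$ and $j=lk/q$, the point $a_j/m=l/q$ has index $lm'/q$ in both $\cT^i$ and $\cU_{m'}$. It therefore never moves, and all the meshes contain $\cU_q$.

\emph{Iteration.} Start from $m=2n$ and repeat the construction with $k=q\lfloor n/(qL)\rfloor$, using a smaller multiple of $q$ in the last round if necessary. For $n\ge qL$ we have $k\ge n/(2L)$. We thus reach $\cU_n$ after at most $2L=O(\varepsilon^{-2})$ rounds, each with $O(\varepsilon^{-2})$ steps.
\end{proof}

\begin{proposition}\label{prop:doubling}
Let $1<\rho\le2$, $0\le s\le1/8$ and $q,M\in\N$. Suppose that
\begin{equation}\label{eq:hyp}
\norm{Q_\cT g}\le M\norm g_s\qquad\text{for all }g\in H^s(\Omega),\ \cT\in\fM(\rho,q,n),\ n\ge M .
\end{equation}
Then there are $C$ and $n_1\ge M$ such that, for all $n=2^jn_1$, $j\ge0$, and $f\in H^1(\Omega)$,
\begin{gather}
\mu(U_n)\le\exp(Cn^{8s})\,\mu(U_{2n}),\label{eq:doubling}\\
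\norm f\le Cn^{-1/2}\norm f_1+\norm{Af}/\mu(U_n).\label{eq:stab}
\end{gather}
\end{proposition}

\begin{proof}
Apply lemma \ref{lem:chain} with $\varepsilon=c_0n^{-2s}$, where $c_0>0$ is small. This is possible for all large multiples $n$ of $q$, since $4s\le1/2$. Fix $j<J$ and put $V=V(\cT_{j+1})$ and $g=u_j-P_Vu_j$. Then $\norm g\le\varepsilon$, and $\norm g_{1/4}\le Cn^{1/4}$ by \eqref{eq:bernstein}. Interpolation gives
\[
\norm g_s\le C\varepsilon^{1-4s}n^s\le C\varepsilon^{1/2}n^s=C\sqrt{c_0}.
\]
For small $c_0$ it follows that $\norm{u_j-Q_Vu_j}=\norm{g-Q_Vg}\le1/2$. Hence $\norm{Q_Vu_j}\ge1/2$ and
\[
\tfrac12\,\mu(V(\cT_{j+1}))\le\norm{AQ_Vu_j}\le\norm{Au_j}=\mu(V(\cT_j)).
\]
Multiplying these $J\le Cn^{8s}$ inequalities proves \eqref{eq:doubling}.

By \eqref{eq:hyp} and \eqref{eq:simult} we have $\norm{f-Q_{U_n}f}\le C\norm{f-P_{U_n}f}_s\le Cn^{s-1}\norm f_1$. Together with \eqref{eq:basic} this proves \eqref{eq:stab}.
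\end{proof}

\noindent{\bf Proof of theorem \ref{thm:main}.}
Let $s=\min\{1/8,\beta/17\}$ if $A$ is exponentially ill-posed, and let $s=0$ otherwise. We claim that \eqref{eq:hyp} fails for every choice of $\rho$, $q$ and $M$.

Suppose that it holds with $s=0$. Iterating \eqref{eq:doubling} gives $\mu(U_n)\ge cn^{-a}$ for some $a>0$ and all $n=2^jn_1$. Then \eqref{eq:stab} gives
\[
\norm f\le C\big(2^{-j/2}\norm f_1+2^{ja}\norm{Af}\big)\qquad\text{for all }j\ge0 .
\]
Optimizing in $j$ shows that $A$ is H\"older stable, a contradiction.

Suppose next that it holds with $s>0$. Iterating \eqref{eq:doubling} now gives $\mu(U_n)\ge c\exp(-Cn^{8s})$. Apply \eqref{eq:stab} to the functions $f_k$ of definition \ref{def:holder}, with $n\asymp k^2$ so large that the first term is at most $1/2$. We get $1/2\le C\exp(Ck^{16s}-k^\beta)$. This is false for large $k$, since $16s<\beta$. The claim is proved.

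We construct the meshes inductively, starting from $\cT_0=\cU_1$. Let $q$ be a common denominator of the nodes of $\cT_{k-1}$. The failure of \eqref{eq:hyp} for $\rho=1+1/k$ and $M=4^k$ provides a mesh $\cT_k\supset\cU_q\supset\cT_{k-1}$ with rational nodes, at least $4^k$ cells and ratio at most $1+1/k$, such that $Q_k=Q_{\cT_k}$ has norm $M_k>4^k$ as an operator from $H^s(\Omega)$ to $\cH$.

To obtain $f$ we use a gliding hump, as in \cite{sokal}. Choose $g_k$ with $\norm{g_k}_s=1$ and $\norm{Q_kg_k}=M_k$. Changing the signs of the $g_k$ successively, we can arrange that $\norm{Q_k\sum_{j\le k}3^{-j}g_j}\ge3^{-k}M_k$. Then $f=\sum_{j\ge1}3^{-j}g_j\in H^s(\Omega)$ satisfies
\[
\norm{Q_kf}\ge\tfrac12\,3^{-k}M_k\to\infty .
\]

Now consider the learning model, and put $V_k=V(\cT_k)$. The spaces are nested, so $f$ lies in none of them. Hence
\[
c=\tfrac12\min\big\{1,\ \inf_k\norm{Q_kf-f}\big\}>0 .
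\]
Also $\mu(V_k)\to0$, because $A$ is compact. We choose increasing sequences $(k_j)$ and $(N_j)$ alternately, starting from $k_1=1$. Given $k_1,\dots,k_j$, use lemma \ref{lem:learn}(c) to choose $N_j$ with
\[
\Prob\Big(\min_{i\le j}\err_{N_j}(V_{k_i})<c\Big)\le2^{-j}.
\]
Then choose $k_{j+1}$ with $\sqrt{N_j}\,\mu(V_{k_{j+1}})\le2^{-j}\delta$. For $i>j$, lemma \ref{lem:learn}(d) gives $\Prob(\err_{N_j}(V_{k_i})<c)\le2^{1-i}$. Therefore
\[
\Prob\Big(\inf_i\err_{N_j}(V_{k_i})<c\Big)\le3\cdot2^{-j},
\]
and the subsequence $(\cT_{k_i})$ has all the stated properties.
\eop

The same chain restricts every reconstruction method, linear or not.

\begin{corollary}\label{cor:any}
Let $\rho>1$ and $M\in\N$. Suppose that for every mesh $\cT$ with at least $M$ cells and ratio at most $\rho$ there is a map $R_\cT:Y\to\cH$ with
\begin{equation}\label{eq:standard}
\norm{f-R_\cT(y)}\le M\Big(\dist(f,V(\cT))+\frac{\norm{y-Af}}{\mu(V(\cT))}\Big)\qquad(f\in\cH,\ y\in Y).
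\end{equation}
Then $A$ is H\"older stable, and there are $a,c>0$ such that $\mu(V(\cT))\ge cn^{-a}$ for every such mesh with $n$ cells. The hypothesis holds, for some $M$, whenever least squares converges on $\rho$-uniform meshes.
\end{corollary}

\begin{proof}
Taking $f=0$ and $y=0$ shows that $R_\cT(0)=0$. So \eqref{eq:standard} with $y=0$ gives
\begin{equation}\label{eq:standard0}
\norm f\le M\big(\dist(f,V(\cT))+\norm{Af}/\mu(V(\cT))\big).
\end{equation}
Use lemma \ref{lem:chain} with $\varepsilon=1/(2M)$ and $q=1$. Applying \eqref{eq:standard0} to $u_j$ on $\cT_{j+1}$ gives $\mu(V(\cT_{j+1}))\le2M\mu(V(\cT_j))$. Hence $\mu(U_n)\ge cn^{-a}$ for $n=2^jn_1$. H\"older stability follows from \eqref{eq:standard0} and \eqref{eq:jackson} as before.

If $\cT$ has $n$ cells and $v\in V(\cT)$ is a unit vector, then $\dist(v,U_{n'})\le C(n/n')^{1/4}$ by \eqref{eq:jackson} and \eqref{eq:bernstein}. Choose $n'=2^jn_1\asymp n$ so that this is at most $1/(2M)$. Then \eqref{eq:standard0} gives $\norm{Av}\ge\mu(U_{n'})/(2M)\ge cn^{-a}$.

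The last assertion follows from \eqref{eq:ub}, with $R_\cT(y)$ the least squares solution for the data $y$.
\end{proof}

\section{Exponential divergence}\label{sec:runge}

In the first two lemmas $A$ is analytic, $f$ is as in theorem \ref{thm:runge}, and $\cT$ has $n$ cells and ratio at most $\rho$. Put
\[
\Lambda_n=n\big(1+(1-\gamma)\log n\big).
\]
We show that splines fit the data extremely well, and that a spline which does so must be huge.

\begin{lemma}\label{lem:fit}
There is $c>0$ such that $\norm{A(I-Q_\cT)}\le\exp(-c\Lambda_n)$ for all large $n$.
\end{lemma}

\begin{proof}
For a univariate B-spline $\phi$ write $\lambda_\phi(g)=\int g\phi/\int\phi$. We claim that
\begin{equation}\label{eq:sampling}
\norm g_\infty\le C^k\Big(\max_\phi|\lambda_\phi(g)|+n^{-k}\norm{g^{(k)}}_\infty\Big)
\end{equation}
for $g\in C^k[0,1]$ and $1\le k\le n/(p+2)$.

Given $x$, take $k(p+2)$ consecutive cells that contain $x$, and split them into $k$ consecutive groups of $p+2$ cells. The first $p+1$ cells of the $i$th group contain the support of some $\phi$. By the mean value theorem they contain a point $\zeta_i$ with $g(\zeta_i)=\lambda_\phi(g)$. These points are at least $1/(\rho n)$ apart, and they lie with $x$ in an interval of length $Ck/n$. Interpolate $g$ at the $\zeta_i$. The absolute values of the Lagrange polynomials at $x$ sum to at most
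\[
\sum_{i=1}^k\frac{(Ck)^{k-1}}{(i-1)!\,(k-i)!}\le C^k ,
\]
and the remainder is at most $(Ck/n)^k\norm{g^{(k)}}_\infty/k!$. This proves \eqref{eq:sampling}.

Now let $g=A^*y\perp V(\cT)$ with $\norm y=1$, and apply \eqref{eq:sampling} in one variable after another. Averaging in one variable commutes with differentiation in the others and does not increase the supremum norm. All $d$-fold averages of $g$ vanish. Hence, by \eqref{eq:A1},
\[
\norm g_\infty\le C^kn^{-k}\sum_{i=1}^d\norm{\partial_i^kg}_\infty\le(Ck^\gamma/n)^k .
\]
Take $k=\lfloor c_1n\rfloor$ with $c_1$ small. For large $n$ we have $Ck^\gamma/n\le e^{-1}n^{-(1-\gamma)/2}$, and \eqref{eq:dual} completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
For every $b>0$ there is $c>0$ such that, for all large $n$, every $v\in V(\cT)$ with $\norm{A(f-v)}\le\exp(-b\Lambda_n)$ satisfies $\norm{f-v}\ge e^{cn}$.
\end{lemma}

\begin{proof}
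We will fix first a small $\tau>0$ and then a large integer $L$. Put $l=\lfloor\tau n/L\rfloor$. Let $T_L$ be the Chebyshev polynomial of degree $L$, and define
\[
S(t)=\frac{1-T_L(1-2t)}{2t},\qquad G(t)=S(t)^l\prod_{j=0}^{l-1}(t-t_j),\qquad F=G^{2p+2}\ge0 .
\]
Then $\deg G=Ll\le\tau n$. We require $(2p+2)\tau\le1$, so that $\deg F\le n$. Put $g=f-v$, and let a bar denote integration over $x_2,\dots,x_d$. We estimate
\[
I=\int_0^1F^{(p+1)}(t)\,\bar g(t)\,dt
\]
in two ways.

\emph{Upper bound.} The absolute values of the coefficients of $T_L(1-2t)$ sum to $T_L(3)\le6^L$. The corresponding sum is therefore at most $12^{\tau n}$ for $G$, and at most $n^{p+1}12^{(2p+2)\tau n}$ for $F^{(p+1)}$. By \eqref{eq:A2},
\[
|I|\le C_0n^{p+1}\exp(C\tau\Lambda_n-\theta b\Lambda_n)\norm g^{1-\theta},
\]
with $C$ independent of $\tau$ and $L$. Fix $\tau$ so that $C\tau\le\theta b/2$. Then $|I|\le1+\norm g$ for large $n$.

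\emph{The size of $F$.} We have $0\le tS(t)\le1$ on $[0,1]$, and hence
\begin{equation}\label{eq:Fsmall}
0\le F\le1\quad\text{on }[t_{l-1},1].
\end{equation}
Let $h=1/(\rho n)$ and $t\in[t_1/3,2t_1/3]$. Then $t-t_0\ge h/3$, and $t_j-t\ge jh/3$ for $j\ge1$. Since $S(0)=L^2$, we also have $S(t)\ge L^2/2$ for large $n$. Using $l\ge\tau n/(2L)$ we obtain
\[
|G(t)|\ge\Big(\frac{L^2h}6\Big)^l(l-1)!\ge\frac1l\Big(\frac{L^2hl}{6e}\Big)^l\ge\frac1l\Big(\frac{\tau L}{12e\rho}\Big)^l .
\]
Fix $L\ge24e\rho/\tau$ so large that $\rho\tau/L\le1/2$ and that, on $[0,\rho\tau/L]$, the function $\bar f^{(p+1)}$ has constant sign and is bounded away from zero. This interval contains $[0,t_{l-1}]$. As $|G|\ge2^l/l$ on $[t_1/3,2t_1/3]$, we conclude with \eqref{eq:Fsmall} that
\begin{equation}\label{eq:Flarge}
\Big|\int_0^1F\,\bar f^{(p+1)}\,dt\Big|\ge e^{2cn}
\end{equation}
for some $c>0$ and all large $n$.

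\emph{Lower bound.} Integrate by parts $p+1$ times on each cell. Since $\bar v$ is piecewise of degree $p$, we find that $I$ equals $(-1)^{p+1}\int F\bar f^{(p+1)}$ plus $O(n)$ boundary terms. Up to sign, each of these is the product of some $F^{(i)}(t_j)$, $i\le p$, and a one-sided derivative of $\bar g$ at $t_j$ of order $p-i$.

The terms with $j<l$ vanish. For $j\ge l$, Markov's inequality on $[t_{l-1},1]$ and \eqref{eq:Fsmall} give $|F^{(i)}(t_j)|\le(4n^2)^i$. The derivatives of $\bar f$ are bounded, and those of $\bar v$ are at most $Cn^{p+1}\norm v\le Cn^{p+1}(1+\norm g)$. Comparing with \eqref{eq:Flarge} and the upper bound for $I$, we arrive at
\[
e^{2cn}\le n^C(1+\norm g).
\]
This proves the lemma.
\end{proof}

\noindent{\bf Proof of theorem \ref{thm:runge}.}
The first assertion follows from lemmas \ref{lem:fit} and \ref{lem:large}.

For the second, put $V_n=V(\cT_n)$. Since $\dim V_n>\dim V_{n-1}$, the space $V_n$ contains a unit vector in the kernel of $Q_{V_{n-1}}$. By lemma \ref{lem:fit} there is thus $b_0>0$ such that, for large $n$,
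\[
\mu(V_n)\le\varepsilon_n\quad\text{and}\quad\norm{A(f-Q_{V_n}f)}\le\varepsilon_n,\qquad\text{where }\varepsilon_n=\exp(-b_0\Lambda_n).
\]
We claim that there is $n_0$ such that
\begin{equation}\label{eq:summable}
\Prob(\err_N(V_n)\le1)\le C\varepsilon_n^{1/4}\qquad\text{for all }n\ge n_0\text{ and all }N .
\end{equation}
For $N\le1/\varepsilon_n$ this follows from lemma \ref{lem:learn}(d). For $N>1/\varepsilon_n$, let $\hat f$ be the ML estimator on $V_n$ and put
\[
Z=\norm{A(\hat f-f)}_N^2+\norm{B_N-B}.
\]
Lemma \ref{lem:learn}(a) and (b) give $\E Z\le C\varepsilon_n^{1/2}$. If $\err_N(V_n)\le1$, then $\norm{A(\hat f-f)}^2\le Z$, and lemma \ref{lem:large} with $b=b_0/8$ forces $Z>\varepsilon_n^{1/4}$. This has probability at most $C\varepsilon_n^{1/4}$, which proves \eqref{eq:summable}.

After enlarging $n_0$, the first assertion and lemma \ref{lem:learn}(c) show that, for each fixed $n\ge n_0$, the probability in \eqref{eq:summable} tends to zero as $N\to\infty$. By dominated convergence, so does its sum over $n\ge n_0$. For the finitely many $n<n_0$ we have $\err_N(V_n)\ge\dist(f,V_n)>0$.
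\eop

It remains to check the examples. Multiplying $A$ by a constant is harmless, so we ignore the normalization of $a_z$.

\begin{lemma}\label{lem:examples}
Let $\dom\subset\R^d$ be a compact box with nonempty interior, and let $\nu$ have a density on $\dom$ that is bounded away from zero. The operators with kernels $a_z(x)=e^{-z\cdot x}$ and $a_z(x)=e^{-\lambda|z-x|_2^2}$, $\lambda>0$, are analytic. So is the operator with kernel $1/(z-x)$, if $d=1$ and $\dom\cap[0,1]=\emptyset$.
\end{lemma}

\begin{proof}
For the first two kernels, Cauchy's estimate on circles of radius $\sqrt k$ gives \eqref{eq:A1} with $\gamma=1/2$. To prove \eqref{eq:A2}, let $\norm g=1$ and $\varepsilon=\norm{Ag}$, and put $\lambda=0$ for the first kernel. The entire function
\[
\Phi(z)=\int_\Omega e^{z\cdot x}e^{-\lambda|x|_2^2}g(x)\,dx
\]
is locally bounded, uniformly in $g$. Its $L^2$ norm on a fixed real box is $O(\varepsilon)$. Since its gradient is bounded, its supremum there is bounded by a constant times a power of $\varepsilon$. The two-constants theorem, applied in one variable at a time, gives $|\Phi|\le C\varepsilon^{4\theta}$ on the unit polydisc for some $\theta\in(0,1/4]$. Hence
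\[
|\partial^\alpha\Phi(0)|\le\min\{1,\ C\alpha!\,\varepsilon^{4\theta}\}\le C(\alpha!)^{1/4}\varepsilon^\theta .
\]
For $j\in\N_0^d$ put $\alpha_j=(k,0,\dots,0)+2j$ and $\bar\jmath=j_1+\dots+j_d$, so that $\alpha_j!\le C^{k+\bar\jmath}k!\,(j!)^2$. Expanding $e^{\lambda|x|_2^2}$ in its power series, we get
\[
\Big|\int_\Omega x_1^kg\,dx\Big|\le\sum_j\frac{\lambda^{\bar\jmath}}{j!}\,|\partial^{\alpha_j}\Phi(0)|\le C^{k+1}(k!)^{1/4}\varepsilon^\theta .
\]

For the third kernel, \eqref{eq:A1} holds with $\gamma=1$. The function $Ag$ is holomorphic off $[0,1]$, and the two-constants theorem bounds it by $C\varepsilon^\theta$ on the circle $|z|=2$. The moments of $g$ are its Laurent coefficients, so they are at most $C2^k\varepsilon^\theta$.

In all three cases $Ag=0$ forces every moment of $g$ to vanish, so $A$ is injective.
\end{proof}

\section{Characterization of convergence}\label{sec:char}

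\subsection{General operators}

Passing to an equivalent Hilbert norm on $Y$ replaces $A^*$ by $A^*W$, where $W$ is bounded and boundedly invertible. It therefore preserves ellipticity, with the same sequence $(\omega_k)$.

\begin{proposition}\label{prop:suff}
Let $A$ be elliptic and let $V$ have resolution $n$. Then $\mu(V)\ge c\,\omega_n$ and, for all $f\in\cH$,
\[
\norm{f-Q_Vf}\le C\dist(f,V),\qquad\norm{A(f-Q_Vf)}\le C\omega_n\dist(f,V).
\]
\end{proposition}

\begin{proof}
Choose $K\in\N$ with $C_1DK^{-1/4}\le1/2$. By \eqref{eq:res}, every $g\in\cH$ satisfies $\norm{(I-\Pi_{Kn})g}\le\dist(g,V)+DK^{-1/4}\norm g$. So \eqref{eq:E1} and the doubling property give
\begin{equation}\label{eq:suff1}
\norm g\le C\big(\omega_n^{-1}\norm{Ag}+\dist(g,V)\big).
\end{equation}
In particular $\mu(V)\ge c\,\omega_n$.

Next let $n\ge K$, $k=\lfloor n/K\rfloor$ and $A^*y\perp V$. By \eqref{eq:res} we have $\norm{\Pi_kA^*y}\le DK^{-1/4}\norm{A^*y}$, so \eqref{eq:E2} gives $\norm{A^*y}\le C\omega_n\norm y$. This bound is trivial for $n<K$. By \eqref{eq:dual}, $\norm{A(I-Q_V)}\le C\omega_n$. Since $I-Q_V$ vanishes on $V$, this proves the estimate for the residual. The estimate for the error follows from \eqref{eq:suff1} with $g=f-Q_Vf$.
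\end{proof}

\noindent{\bf Proof of theorem \ref{thm:char}.}
Ellipticity is sufficient by proposition \ref{prop:suff}. Conversely, assume convergence for every equivalent norm.

\emph{A uniform bound.} The equivalent inner products are $\ip{W\cdot}{\cdot}$, where $W$ ranges over the open set of positive invertible elements in the Banach space of bounded self-adjoint operators on $Y$. For a fixed $V$, the least squares projection $Q_V^W$ depends continuously on $W$. The sets of those $W$ for which \eqref{eq:ub} holds with a given $M$ are therefore relatively closed, and by assumption they cover this open set. By Baire's theorem one of them contains a ball. Take the centre of the ball as the new inner product of $Y$. Then there are $M\in\N$ and $0<t<1$ such that \eqref{eq:ub} holds for all $W=I+H$ with $H=H^*$ and $\norm H\le t$.

\emph{A bound for the residual.} Let $V=U_n$ with $n\ge M$, and write $Q=Q_V$. We claim that
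\begin{equation}\label{eq:resid}
\norm{A(I-Q)}\le2Mt^{-1}\mu(V).
\end{equation}
Take a unit vector $v\in V$ with $Av=\mu(V)u$ and $\norm u=1$. For a unit vector $f\notin V$, write $A(f-Qf)=\lambda w$ with $\lambda>0$, $\norm w=1$ and $w\perp AV$. Put $H=t(u\otimes w+w\otimes u)$, so that $\norm H=t$. The vector
\[
(I+H)(\lambda w-t\lambda u)=(1-t^2)\lambda w
\]
is orthogonal to $AV$. This is the normal equation for the weight $I+H$, and it shows that
\[
Q_V^{I+H}f=Qf+t\lambda\,v/\mu(V).
\]
Both projections have norm at most $M$, so \eqref{eq:resid} follows.

\emph{The doubling sequence.} Proposition \ref{prop:doubling} with $s=0$ gives $\mu(U_n)\le C\mu(U_{2n})$ for all $n$ in the set $\mathcal I=\{2^jn_1:j\ge0\}$. Define $\omega_k=\mu(U_n)$, where $n$ is the smallest element of $\mathcal I$ with $n\ge k$. The spaces $U_n$, $n\in\mathcal I$, are nested, so this sequence is doubling.

\emph{The two inequalities.} Choose $K$ with $(1+M)DK^{-1/4}\le1/2$. For $n\in\mathcal I$, \eqref{eq:basic} and \eqref{eq:res} give
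\[
\norm g\le\frac{\norm{Ag}}{\mu(U_n)}+(1+M)\big(\norm{(I-\Pi_k)g}+D(k/n)^{1/4}\norm g\big).
\]
Taking for $n$ the smallest element of $\mathcal I$ with $n\ge Kk$ proves \eqref{eq:E1}.

Now let $g=A^*y$. With $Q=Q_{U_n}$ we have $g=Q^*P_{U_n}g+(A(I-Q))^*y$. So \eqref{eq:res} and \eqref{eq:resid} give
\[
\norm g\le M\big(\norm{\Pi_kg}+D(n/k)^{1/4}\norm g\big)+C\mu(U_n)\norm y .
\]
If $k\ge Kn_1$, taking for $n$ the largest element of $\mathcal I$ with $n\le k/K$ proves \eqref{eq:E2}. For the finitely many smaller $k$, \eqref{eq:E2} is trivial.
\eop

\subsection{Convolution operators}

Here a single oscillating perturbation of the design replaces the operator $H$ of the last proof.\medskip

\noindent{\bf Proof of theorem \ref{thm:conv}.}
If the condition on $\hat\kappa$ holds, Parseval's identity gives $\norm{\Pi_kg}\le C\omega_k^{-1}\norm{Ag}$ and $\norm{(I-\Pi_k)A^*y}\le C\omega_k\norm y$ for Lebesgue measure. So $A$ is elliptic, and all the designs in question give equivalent norms.

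For the converse we complexify all spaces. For a positive weight $w$ write $\ip uy_w=\int u\bar yw$; normalizing $w$ does not affect least squares. Norms and inner products without a subscript refer to Lebesgue measure. Put $\tau=10^{-3}$, and apply Baire's theorem to the continuous periodic weights with $\norm{w-1}_\infty<\tau$. We obtain $w_0$, $t>0$ and $M$ such that every such weight with $\norm{w-w_0}_\infty\le t$ satisfies \eqref{eq:ub}, where $\norm{w_0-1}_\infty+t<\tau$. Choose an integer $K\ge M$ with $(1+M)DK^{-1/4}\le\tau$.

Let $k\in\N$, $n=Kk$, $V=U_n$, $|\eta|\le k$ and $|\xi|>Kn$. Put
\[
w(x)=w_0(x)+t\cos\big(2\pi(\xi-\eta)\cdot x\big),
\]
and let $Q$ and $Q'$ be the least squares projections onto $V$ for $w_0$ and $w$. By \eqref{eq:res},
\begin{equation}\label{eq:near}
|\ip{Qe_\xi}{e_\xi}|\le M\norm{P_Ve_\xi}\le\tau,\qquad\norm{Q'e_\eta-e_\eta}\le\tau .
\end{equation}

Let $u=A(e_\xi-Qe_\xi)/\hat\kappa(\xi)$. This is the residual of the $w_0$-orthogonal projection of $e_\xi$ onto $AV$, so $\norm u^2\le(1+\tau)/(1-\tau)$. Also $\ip u{e_\xi}=1-\ip{Qe_\xi}{e_\xi}$. With \eqref{eq:near} this gives $\norm{u-e_\xi}^2\le5\tau$.

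Let $y$ be the $w$-orthogonal projection of $e_\eta/w$ onto $AV$. For every $g$ we have
\begin{equation}\label{eq:represent}
\ip{Ag}y_w=\ip{AQ'g}y_w=\ip{AQ'g}{e_\eta}=\hat\kappa(\eta)\ip{Q'g}{e_\eta}.
\end{equation}
Taking $g=e_\eta$ shows that $|\ip{e_\eta}y_w-1|\le\tau$. Since $\norm y_w^2\le1/(1-\tau)$, it follows that $\norm{y-e_\eta}_w^2\le5\tau$, and hence $\norm{y-e_\eta}^2\le6\tau$.

Now take $g=e_\xi-Qe_\xi$ in \eqref{eq:represent}. As $\ip uy_{w_0}=0$, we get
\[
t\,\hat\kappa(\xi)\int_\Omega u\bar y\cos\big(2\pi(\xi-\eta)\cdot x\big)\,dx=\hat\kappa(\eta)\ip{(Q'-Q)e_\xi}{e_\eta}.
\]
The integral differs from $1/2$ by at most $\sqrt{5\tau}(1+\sqrt{6\tau})+\sqrt{6\tau}<1/4$. Hence $|\hat\kappa(\xi)|\le8Mt^{-1}|\hat\kappa(\eta)|$. With $\omega_k=\min_{|\eta|\le k}|\hat\kappa(\eta)|$ we have thus shown that
\begin{equation}\label{eq:symbol}
\omega_{|\xi|}\le|\hat\kappa(\xi)|\le C\omega_k\qquad\text{whenever }|\xi|>K^2k .
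\end{equation}

It remains to prove that $(\omega_k)$ is doubling. Compute $\mu$ with the weight $w_0$. By \eqref{eq:res}, every $v\in U_n$ satisfies $\norm{\Pi_{Kn}v}\ge\norm v/2$, so $\mu(U_n)\ge c\,\omega_{Kn}$. If $n\ge Kk$ and $|\eta|\le k$, then $\norm{Q_{U_n}e_\eta}\ge1/2$, so $\mu(U_n)\le C\omega_k$ by \eqref{eq:basic}. For large $k$ choose $n'\in[k/(2K),k/K]$ and $n''\in[2Kk,4Kk]$ of the form $2^jn_1$. Proposition \ref{prop:doubling} with $s=0$ gives
\[
\omega_k\le\omega_{Kn'}\le C\mu(U_{n'})\le C\mu(U_{n''})\le C\omega_{2k}.
\]
Together with \eqref{eq:symbol} this proves the theorem.
\eop

\section{Minimax optimality}\label{sec:minimax}

\noindent{\bf Proof of corollary \ref{cor:minimax}.}
Write $n=n_N$. By the maximality of $n$ and the doubling property,
\begin{equation}\label{eq:balance}
N\omega_n^2\asymp n^{2s+d}.
\end{equation}

\emph{Upper bound.} Let $V$ be the spline space, $m=\dim V\le Cn^d$, $Q=Q_V$ and $\mu=\mu(V)\ge c\,\omega_n$. Let $\psi=(\psi_1,\dots,\psi_m)$ be an orthonormal basis of $AV$. Since $|Av(z)|\le\norm v\le\norm{Av}/\mu$ for $v\in V$, we have $\sum_j\psi_j(z)^2\le\mu^{-2}$. The empirical Gram matrix $\Gamma$ of $\psi$ therefore satisfies
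\[
\E\norm{\Gamma-I}_{\rm HS}^2\le\frac m{N\mu^2}\le Cn^{-2s}.
\]
So the event $\mathcal E=\{\norm{\Gamma-I}\le1/2\}$ fails with probability at most $Cn^{-2s}$.

On $\mathcal E$ the estimator $\hat f$ is unique, and $\norm{\hat f-Qf}^2\le2\mu^{-2}\norm{A(\hat f-Qf)}_N^2$. Lemma \ref{lem:learn}(b), proposition \ref{prop:suff} and \eqref{eq:jackson} give
\[
\E\big[\mathbf 1_{\mathcal E}\norm{\hat f-f}^2\big]\le C\Big(\norm{f-Qf}^2+\frac{\norm{A(f-Qf)}^2}{\mu^2}+\frac{\delta^2m}{N\mu^2}\Big)\le Cn^{-2s}.
\]
Since $\norm f\le R$, truncation does not increase the error, and $\norm{\tilde f-f}\le3R$ always. This proves the upper bound.

\emph{Lower bound.} We have $\dim U_n\le((p+1)n)^d$. So the space $\Ran\Pi_{(p+1)n}\cap\ker Q_{U_n}$ contains $n^d$ orthonormal functions $w_i$. By proposition \ref{prop:suff}, $\norm{Aw_i}\le C\omega_n$. Consider the functions
\[
f=c_0\,n^{-s-d/2}\sum_{i=1}^{n^d}\pm w_i .
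\]
They are trigonometric polynomials of degree at most $(p+1)n$, so $\norm f_s\le Cc_0$. By \eqref{eq:balance}, changing one sign changes the law of the sample by a Kullback--Leibler divergence of at most $Cc_0^2$. For small $c_0$ all these functions lie in the ball of radius $R$, and Assouad's lemma \cite[Theorem 2.12]{tsybakov} shows that every estimator has mean squared error at least $cn^{-2s}$ for one of them.
\eop

\section{Conclusions}\label{sec:concl}

Least squares on quasi-uniform spline spaces is a convergent regularization method only for H\"older stable problems. It converges for all equivalent data norms exactly when the operator is elliptic, and it is then minimax optimal in the learning model. Seidman's phenomenon is thus present in every severely ill-posed problem, and for Laplace inversion and Gaussian deblurring it appears on uniform meshes with polynomial solutions. Such problems call for a penalty, a constraint, or spaces adapted to the operator.

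Some questions remain open. For a single fixed data norm we have shown that H\"older stability is necessary and ellipticity is sufficient, but we do not have an exact criterion. Our necessity proofs are written for tensor product meshes on a cube, and we expect them to extend to triangulations of polyhedral domains. Finally, the polynomials in lemma \ref{lem:large} exploit the spacing of the nodes near the boundary. It would be interesting to know whether meshes graded like Chebyshev points restore convergence for analytic operators.

\end{document}
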